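\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Independent Sets in Algebraic Hypergraphs without Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

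\begin{document}

\begin{abstract}
Bernshteyn, Delcourt, and Tserunyan proved that a ``dense'' hypergraph
definable in an algebraically closed field remains ``dense'' when it is pulled
back along a generic rational map from a space of low dimension. Their proof
develops an algebraic form of the containers method. We give a short proof of
the full theorem, in every characteristic. Using Rado's theorem on independent
transversals and Lagrange interpolation, we write down one map that meets the
hypergraph in the expected dimension, and the classical dimension of fibers
theorem then takes care of the generic map.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of extremal combinatorics survive when the ground set is replaced
by a sparse random subset of itself. Szemer\'edi's theorem on arithmetic
progressions \cite{Sz} is the standard example; its sparse random version is due
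to Conlon and Gowers \cite{CG} and to Schacht \cite{Sch}. Such results can be
phrased in terms of independent sets in hypergraphs, and the \emph{containers
method} of Balogh, Morris, and Samotij \cite{BMS} and Saxton and Thomason
\cite{ST} provides a general way of proving them.

Bernshteyn, Delcourt, and Tserunyan \cite{BDT} found a counterpart of this
phenomenon over an algebraically closed field $\F$. Here a hypergraph is a
definable set $E \subseteq (\F^n)^t$, size is measured by dimension, and the
part of the random subset is played by a generic rational map. They considered
the following problem.

\begin{ques}\label{ques}
Let $f$ be a generic rational map from $\F^k$ to $\F^n$. Under what conditions
on $E$ does the pullback of $E$ along $f$ have no definable independent set of
dimension $k$?
\end{ques}

Their answer, Theorem~\ref{theo:main} below, is that lower bounds on the
dimensions of the projections of $E$ suffice. The proof in \cite{BDT} is, to our
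knowledge, the only one in the literature. It introduces containers for
definable families of functions, proves an expansion theorem for algebraic
bipartite graphs by induction on dimension, and applies that theorem in a second
induction over the vertices of an edge.

The purpose of this note is to show that one explicit map can replace all of
this machinery. The pairs consisting of a map and an edge of the corresponding
pullback form an irreducible set of known dimension. To see that this set
dominates a given space, it is enough to exhibit one nonempty fiber of the
expected dimension. We find such a fiber in three steps.
\begin{itemize}[leftmargin=2em]
\item The hypothesis on $E$ is an instance of the condition in Rado's theorem on
independent transversals. Hence some product of affine subspaces, the last of
which is a point, meets $E$ in the expected dimension (Lemma~\ref{lemma:slice}).
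\item A polynomial map of degree at most $t-1$, given by Lagrange interpolation,
parameterizes these subspaces on $t$ parallel hyperplanes of $\F^k$
(Lemma~\ref{lemma:dominant}).
\item Rescaling the variables deforms any denominator to a constant, so this
polynomial map serves for all denominators.
\end{itemize}

Several ingredients come from earlier work. The irreducibility of an incidence
set like ours, proved by interpolation and used to control all components of the
pullback at once, appears in \cite[\S5]{BDT}. So does the pattern of $t-1$
affine subspaces and one point. Lemma~\ref{lemma:slice} is an elementary affine
relative of the theorem of Castillo, Cid-Ruiz, Li, Monta\~no, and Zhang
\cite[Theorem~A]{CCLMZ}, which determines when the multidegrees of a
multiprojective variety are positive; for Rado's condition in intersection
theory, see also \cite{EL}. Testing an incidence correspondence on one fiber is
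a classical device, used for products of linear spaces by Osserman and Trager
\cite[\S3]{OT}. Our contribution is the construction of the special fiber and
the resulting proof. No result of these papers is assumed: apart from basic
facts about constructible sets and transcendence degree, we quote only the
dimension of fibers theorem.

Section~\ref{sec:defns} contains the statements, Section~\ref{sec:prelim} the two
classical tools, and Section~\ref{sec:proof} the proof.

\section{Main definitions and results}\label{sec:defns}

\subsection{Notation and conventions}

We fix an algebraically closed field $\F$ of arbitrary characteristic and use
the Zariski topology. The letters $d$, $k$, $n$, $r$, $t$ denote nonnegative
integers, and $[t] \defeq \{1, \ldots, t\}$. For
$\varnothing \neq S \subseteq [t]$, the projection of a $t$-fold product onto
the factors indexed by $S$ is $\proj_S$, and $\proj_i \defeq \proj_{\{i\}}$. For
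$X \subseteq \F^a \times \F^b$ and $s \in \F^a$, we write
$X_s \defeq \{y : (s,y) \in X\}$.

By quantifier elimination, the sets \textbf{definable} in $\F$ with parameters
are the constructible sets. In particular, a definable set $X$ contains a dense
open subset of $\cl{X}$. Dimension and irreducibility of $X$ refer to $\cl{X}$,
and the \textbf{components} of $X$ are the intersections of $X$ with the
irreducible components of $\cl{X}$. Irreducible sets are nonempty, and
$\dim \varnothing = -1$. Passing to a dense subset does not change the dimension
of any projection. A map is \textbf{dominant} if its image is dense.

A statement holds for \textbf{generic} $s$ in an irreducible closed set $T$ if it
holds on a dense open subset of $T$. (The convention of \cite{BDT} also asks
that the exact set on which it holds be definable. We verify this for the main
theorem in \S\ref{subsec:definable}.)

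\subsection{Rational maps}

Given $d$, $k$, and $n$, let $P$ be the vector space of $n$-tuples of polynomials
of degree at most $d$ in $k$ variables. For a nonzero polynomial $q$ in the same
variables, let
\[
\Rat_d(k,n;q) \defeq \{p/q \,:\, p \in P\}.
\]
We identify this set with the affine space $P$, and we regard $p/q$ as a map to
$\F^n$ with domain $\{v \in \F^k : q(v) \neq 0\}$.

\subsection{Definable independent sets}

Let $t \geq 1$ and $E \subseteq (\F^n)^t$. A set $I \subseteq \F^n$ is
\textbf{$E$-independent} if $I^t \cap E = \varnothing$. We include a proof of the
following criterion from \cite[\S2.C]{BDT}.

\begin{prop}\label{prop:ind}
A definable set $E \subseteq (\F^n)^t$ has no definable independent set of
dimension $n$ if and only if it has a component $H$ with $\dim \proj_i H = n$ for
all $i \in [t]$.
\end{prop}
\begin{proof}
Let $H$ be such a component. A definable set $I \subseteq \F^n$ of dimension $n$
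contains a nonempty open set $O$. The sets $H \cap \proj_i^{-1}(O)$ are nonempty
and open in the irreducible set $H$, so they have a common point, which lies in
$I^t \cap E$. Conversely, if each component has a projection $\proj_i$ with
nondense image, then removing the closures of these images from $\F^n$ leaves a
dense open independent set.
\end{proof}

\subsection{The main result}

A definable set $E \subseteq (\F^n)^t$ is \textbf{$r$-almost dense} if
\begin{equation}\label{eq:dense}
\dim \proj_S E \,\geq\, |S|n - (|S|-1)r
\qquad \text{for all } \varnothing \neq S \subseteq [t].
\end{equation}
(For subsets of $(\F^k)^t$, read $k$ in place of $n$.) It is \textbf{injective}
if each of its tuples has pairwise distinct entries. For
$f \in \Rat_d(k,n;q)$, let
\[
E[f] \defeq \{(y_1, \ldots, y_t) \in (\F^k)^t \,:\,
\text{each $f(y_i)$ is defined and } (f(y_1), \ldots, f(y_t)) \in E\},
\]
and let $E^\ast[f]$ consist of the tuples in $E[f]$ with pairwise distinct
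entries.

\begin{theo}[{Bernshteyn--Delcourt--Tserunyan \cite[\S2.D]{BDT}}]\label{theo:main}
Suppose that $t \geq 1$, $d \geq t-1$, and $k \geq r+1$. Let
$E \subseteq (\F^n)^t$ be definable, irreducible, and $r$-almost dense, and let
$q$ be a nonzero polynomial in $k$ variables. Then generic
$f \in \Rat_d(k,n;q)$ has the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{main:i} all definable $E[f]$-independent subsets of $\F^k$ have
dimension less than $k$;
\item\label{main:ii} if $E$ is injective, then all components of $E[f]$ are
$r$-almost dense.
\end{enumerate}
\end{theo}

Examples in \cite{BDT} show that neither $d \geq t-1$ nor $k \geq r+1$ can be
relaxed. We prove the theorem in a slightly stronger form, which needs no
separate treatment of noninjective hypergraphs.

\begin{theo}\label{theo:star}
Under the hypotheses of Theorem~\ref{theo:main}, for generic
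$f \in \Rat_d(k,n;q)$, the set $E^\ast[f]$ is nonempty and all its components
are $r$-almost dense.
\end{theo}

\begin{proof}[Derivation of Theorem~\ref{theo:main}]
Any component $H$ of $E^\ast[f]$ satisfies $\dim \proj_i H = k$ for all $i$, and
any $E[f]$-independent set is $E^\ast[f]$-independent. Thus
Proposition~\ref{prop:ind} gives \ref{main:i}. If $E$ is injective, then
$E[f] = E^\ast[f]$, which gives \ref{main:ii}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{The dimension of fibers theorem}

\begin{theo}[{\textbf{Dimension of fibers} \cite[\S I.8, Theorems 2 and 3]{Mum}}]\label{theo:fib}
Let $X$ be an irreducible locally closed subset of an affine space, let
$\phi \colon X \to \F^m$ be a polynomial map, and let $Y \defeq \cl{\phi(X)}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{fib:a} Every nonempty fiber of $\phi$ has dimension at least
$\dim X - \dim Y$.
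\item\label{fib:b} For generic $y \in Y$, the fiber $\phi^{-1}(y)$ is nonempty
and all its components have dimension exactly $\dim X - \dim Y$.
\end{enumerate}
\end{theo}

The following routine consequence handles all components of a generic fiber
simultaneously.

\begin{lemma}\label{lemma:generic}
Let $X \subseteq \F^a \times \F^b$ be an irreducible definable set and let
$\lambda$ be a linear map on $\F^b$. Put $T \defeq \cl{\proj_1 X}$ and
$Y \defeq \cl{(\id \times \lambda)(X)}$. For generic $s \in T$, the set $X_s$ is
nonempty and each of its components $H$ satisfies
$\dim \lambda(H) = \dim Y - \dim T$.
\end{lemma}
\begin{proof}
By Theorem~\ref{theo:fib}\ref{fib:b}, there is a dense open set
$U \subseteq \cl{X}$ on which all fibers of $\id \times \lambda$ have dimension
at most $\dim X - \dim Y$. Shrink it so that $U \subseteq X$, and put
$m \defeq \dim X - \dim T$. Now apply Theorem~\ref{theo:fib}\ref{fib:b} to the
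first projection on $\cl{X}$, on $Y$, and on each component of
$\cl{X} \setminus U$. For generic $s \in T$, we find that $(\cl{X})_s$ is
nonempty, that all its components have dimension $m$, and that
\[
\dim Y_s = \dim Y - \dim T, \qquad \dim (\cl{X} \setminus U)_s < m.
\]
Hence $U_s$ is open and dense in $(\cl{X})_s$. Since
$U_s \subseteq X_s \subseteq (\cl{X})_s$, the set $X_s$ is nonempty, and each of
its components $H$ meets $U_s$ in an irreducible locally closed set of dimension
$m$. Theorem~\ref{theo:fib}\ref{fib:a}, applied to $\lambda$ on $H \cap U_s$,
gives
\[
\dim \lambda(H) \,\geq\, m - (\dim X - \dim Y) \,=\, \dim Y - \dim T.
\]
The opposite inequality holds because $\lambda(H) \subseteq Y_s$.
\end{proof}

\subsection{Independent transversals}

For a finite subset $G$ of a field extension of $\F$, let $\rho(G)$ be the
transcendence degree of $\F(G)$ over $\F$. Extending a maximal algebraically
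independent subset of $G \cap G'$ to one of $G$ and to one of $G'$ shows that
\[
\rho(G) + \rho(G') \,\geq\, \rho(G \cup G') + \rho(G \cap G').
\]
We need Rado's generalization of Hall's marriage theorem. For completeness we
recall the standard deletion proof; see \cite{Wel} and \cite[\S11.2]{Oxl}.

\begin{theo}[{Rado \cite{Rad}}]\label{theo:rado}
Let $G_1, \ldots, G_N$ be finite subsets of a field extension of $\F$, and write
$G_J \defeq \bigcup_{j \in J} G_j$. If $\rho(G_J) \geq |J|$ for all
$J \subseteq [N]$, then there are $g_1 \in G_1, \ldots, g_N \in G_N$ that are
algebraically independent over $\F$.
\end{theo}
\begin{proof}
Delete elements from the sets $G_j$ for as long as the hypothesis can be
maintained. If only singletons remain, we are done. Otherwise, say that $G_1$
contains two elements $g \neq g'$. As neither can be deleted, there are
$J, J' \subseteq [N] \setminus \{1\}$ such that
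$B \defeq (G_1 \setminus \{g\}) \cup G_J$ and
$B' \defeq (G_1 \setminus \{g'\}) \cup G_{J'}$ satisfy $\rho(B) \leq |J|$ and
$\rho(B') \leq |J'|$. This is impossible, since
\[
\rho(B) + \rho(B') \,\geq\, \rho(G_{\{1\} \cup J \cup J'}) + \rho(G_{J \cap J'})
\,\geq\, 1 + |J| + |J'|. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{theo:star}}\label{sec:proof}

Fix $E$, $t$, $r$, $d$, $k$, and $q$ as in the theorem, and let
$c \defeq tn - \dim E$ be the codimension of $E$. We may assume that $r \leq n$.
Indeed, $\dim \proj_S E \geq n$ for all nonempty $S$, so $E$ is $n$-almost dense,
and the conclusion only gets stronger when $r$ decreases.

\subsection{A slice of the expected dimension}

\begin{lemma}\label{lemma:slice}
Suppose that $E$ is locally closed. There are points $a_1, \ldots, a_t \in \F^n$
and linear maps $A_1, \ldots, A_{t-1} \colon \F^r \to \F^n$ such that the set
\[
Z \defeq \{(z_1, \ldots, z_{t-1}) \in (\F^r)^{t-1} \,:\,
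(a_1 + A_1 z_1, \,\ldots,\, a_{t-1} + A_{t-1} z_{t-1},\, a_t) \in E\}
\]
is nonempty and has dimension $(t-1)r - c$.
\end{lemma}
\begin{proof}
Let $\Gamma_i$ be the set of coordinates on the $i$-th factor $\F^n$, viewed in
the function field of $E$. Then
$\rho(\bigcup_{i \in S} \Gamma_i) = \dim \proj_S E$. Form a list in which
$\Gamma_t$ is entered $n$ times and every other $\Gamma_i$ is entered $n-r$
times. A nonempty sublist that uses exactly the indices $i \in S$ has at most
\[
n + (|S|-1)(n-r) \,=\, |S|n - (|S|-1)r
\]
terms, so by \eqref{eq:dense} the list satisfies the hypothesis of
Theorem~\ref{theo:rado}. We obtain $n$ coordinates on the last factor and $n-r$
on each of the others that together are algebraically independent on $E$. In
other words, the projection of $E$ onto these $tn - (t-1)r$ coordinates is
dominant. By Theorem~\ref{theo:fib}\ref{fib:b}, it has a nonempty fiber of
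dimension $(t-1)r - c$. Take $(a_1, \ldots, a_t)$ in this fiber, and let $A_i$ map
$\F^r$ isomorphically onto the span of the $r$ unchosen coordinate directions in
the $i$-th factor. Then $Z$ is isomorphic to the fiber.
\end{proof}

\subsection{The incidence set}

Choose $o \in \F^k$ with $q(o) \neq 0$, and for $\epsilon \in \F$ define
\[
q_\epsilon(v) \defeq q(o + \epsilon v).
\]
When $\epsilon \neq 0$, this is just $q$ in different affine coordinates, while
$q_0$ is a nonzero constant. Let
\[
\X \defeq \{(\epsilon, p, y) \in \F \times P \times (\F^k)^t \,:\,
y \in E^\ast[p/q_\epsilon]\}.
\]

\begin{lemma}\label{lemma:irred}
The set $\X$ is irreducible and has dimension $1 + \dim P + tk - c$. If $E$ is
locally closed, then so is $\X$.
\end{lemma}
\begin{proof}
Let $D \subseteq \F \times (\F^k)^t$ be the nonempty open set of pairs
$(\epsilon, y)$ such that $y_1, \ldots, y_t$ are distinct and all
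$q_\epsilon(y_i)$ are nonzero. For $(\epsilon, y) \in D$, consider the linear map
\[
\ev_{\epsilon, y} \colon P \to (\F^n)^t, \qquad
p \mapsto \big(p(y_i)/q_\epsilon(y_i)\big)_{i \in [t]}.
\]
Up to the order of the factors, $\X$ is the preimage of $E$ under the morphism
$\ev \colon D \times P \to (\F^n)^t$, which proves the last assertion.

Each $\ev_{\epsilon,y}$ is onto: choose a linear form on $\F^k$ that separates
the points $y_i$, and interpolate by polynomials of degree at most $t-1 \leq d$
in that form. Thus $D$ is covered by the open sets $D_\mu$ on which a given
$tn \times tn$ minor $\mu$ of the matrix of $\ev_{\epsilon,y}$ is nonzero. Over
$D_\mu$, Cramer's rule allows us to use $\ev_{\epsilon,y}(p)$ as coordinates in
place of the $tn$ coefficients of $p$ that index the columns of $\mu$. The part
of $\X$ over $D_\mu$ is therefore isomorphic to
\[
D_\mu \times E \times \F^{\dim P - tn}.
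\]
If $D_\mu \neq \varnothing$, this part is irreducible and has the stated
dimension. These parts are open in $\X$ and cover it, and any two of them meet
because $D$ is irreducible. The lemma follows.
\end{proof}

\subsection{One good fiber}

Put $M \defeq tk - (t-1)r$. For $j \in [t]$, let
$\lambda_j \colon (\F^k)^t \to \F^M$ be the projection that keeps all of $y_j$
and forgets the first $r$ coordinates of every other $y_i$.

\begin{lemma}\label{lemma:dominant}
For each $j \in [t]$, the map
\[
\pi_j \colon \X \to \F \times P \times \F^M, \qquad
(\epsilon, p, y) \mapsto (\epsilon, p, \lambda_j(y)),
\]
is dominant.
\end{lemma}
\begin{proof}
By symmetry, we may take $j = t$. Replacing $E$ by a dense open subset of
$\cl{E}$ contained in $E$ preserves the hypotheses and can only shrink $\X$, so
we may also assume that $E$ and $\X$ are locally closed. Let $a_i$, $A_i$, and
$Z$ be given by Lemma~\ref{lemma:slice}.

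Since $k \geq r+1$, we can write the points of $\F^k$ as
$(z,w,u) \in \F^r \times \F^{k-r-1} \times \F$. Fix distinct
$u_1, \ldots, u_t \in \F$. Lagrange interpolation gives a vector-valued
polynomial $g(u)$ of degree at most $t-1$ and a matrix-valued polynomial $h(u)$
of degree at most $t-2$ such that
\[
g(u_i) = a_i \quad (1 \leq i \leq t), \qquad\qquad
h(u_i) = A_i \quad (1 \leq i \leq t-1).
\]
(If $t = 1$, take $h = 0$.) Define
\begin{equation}\label{eq:map}
f(z,w,u) \defeq g(u) + h(u)z.
\end{equation}
This map has degree at most $t-1 \leq d$, so $f = p/q_0$ with
$p \defeq q(o) f \in P$.

The tuples
\[
y = \big((z_1, 0, u_1),\, \ldots,\, (z_{t-1}, 0, u_{t-1}),\, (0,0,u_t)\big),
\qquad z_1, \ldots, z_{t-1} \in \F^r,
\]
make up one fiber $\lambda_t^{-1}(b)$ of $\lambda_t$. The entries of such a tuple
are distinct, and $f$ sends them to
\[
a_1 + A_1 z_1, \quad \ldots, \quad a_{t-1} + A_{t-1} z_{t-1}, \quad a_t.
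\]
Hence $\pi_t^{-1}(0, p, b)$ is isomorphic to $Z$. By
Theorem~\ref{theo:fib}\ref{fib:a} and Lemmas~\ref{lemma:slice}
and~\ref{lemma:irred},
\[
\dim \pi_t(\X) \,\geq\, \dim \X - \dim Z
\,=\, (1 + \dim P + tk - c) - ((t-1)r - c) \,=\, 1 + \dim P + M,
\]
which is the dimension of the target.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{theo:star}]
Apply Lemma~\ref{lemma:generic} to $\X$ and each $\lambda_j$. By
Lemma~\ref{lemma:dominant}, we have $T = \F \times P$ and $Y = T \times \F^M$. So
there is a dense open set $O \subseteq \F \times P$ such that, for all
$(\epsilon, p) \in O$, the set $E^\ast[p/q_\epsilon]$ is nonempty and every
$\lambda_j$ is dominant on each of its components $H$. Given
$\varnothing \neq S \subseteq [t]$, pick $j \in S$. The coordinates of
$(y_i)_{i \in S}$ that $\lambda_j$ keeps are algebraically independent on $H$, so
\[
\dim \proj_S H \,\geq\, k + (|S|-1)(k-r) \,=\, |S|k - (|S|-1)r.
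\]
Thus $H$ is $r$-almost dense.

It remains to undo the rescaling. Fix $\epsilon \neq 0$ such that the open set
$O_\epsilon \subseteq P$ is nonempty, and let $\sigma(v) \defeq o + \epsilon v$.
As $\sigma$ is an affine automorphism of $\F^k$, the map
$p \mapsto p \circ \sigma$ is a linear automorphism of $P$, and therefore
$p \circ \sigma \in O_\epsilon$ for generic $p \in P$. Since
$q_\epsilon = q \circ \sigma$, applying $\sigma$ to every entry carries
$E^\ast[(p \circ \sigma)/q_\epsilon]$ isomorphically onto $E^\ast[p/q]$, and it
preserves the dimensions of all projections. So $E^\ast[p/q]$ is nonempty and all
its components are $r$-almost dense.
\end{proof}

\subsection{Definability of the set of good maps}\label{subsec:definable}

To match the convention of \cite{BDT}, we check that the set of \emph{all} $f$
satisfying the conclusion of Theorem~\ref{theo:main} is definable. Call the tuple
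$(\dim \proj_S H)_{\varnothing \neq S \subseteq [t]}$ the \textbf{profile} of a
definable set $H \subseteq (\F^k)^t$, and let $\Pi(f)$ be the set of profiles of
the components of $E[f]$. By Proposition~\ref{prop:ind}, whether the conclusion
holds for $f$ depends only on $\Pi(f)$. By Noetherian induction, it is then
enough to show that each irreducible closed set $T \subseteq \Rat_d(k,n;q)$ has
a dense open subset on which $\Pi$ is constant.

Let $X^1, \ldots, X^m$ be those components of
$\{(f,y) : f \in T,\ y \in E[f]\}$ that dominate $T$, and let $f \in T$ be
generic. Then $E[f] = X^1_f \cup \cdots \cup X^m_f$. By
Lemma~\ref{lemma:generic}, each $X^i_f$ is nonempty, and all its components have
one and the same profile, independent of $f$; in particular, they have dimension
$\dim X^i - \dim T$. For $j \neq i$, the fiber of $\cl{X^i} \cap \cl{X^j}$ over
$f$ has smaller dimension than this, by Theorem~\ref{theo:fib}\ref{fib:b}, so no
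component of $X^i_f$ lies in the closure of $X^j_f$. Up to closure, the
components of $E[f]$ are therefore exactly those of the sets $X^i_f$, and
$\Pi(f)$ is independent of $f$.

\section{Further directions}

Our argument bypasses the expansion theorem of \cite[\S4]{BDT} and does not
reprove it. It may, however, bear on the problem, raised in \cite[\S6]{BDT}, of
extending Theorem~\ref{theo:main} to strongly minimal structures. Rado's theorem
holds in every matroid, so the choice of coordinates in Lemma~\ref{lemma:slice}
uses nothing specific to fields. The serious obstacles are to find a substitute
for the interpolating map \eqref{eq:map} and a substitute for
Theorem~\ref{theo:fib}\ref{fib:a}, which is what allows one special fiber to
control the generic one. It would be interesting to know which structures
provide both.

\end{document}
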